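\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}

\title{A short proof of the Fuglede Conjecture in \(\F_p^3\) for \(p=5,7\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fallon, Mayeli and Villano that spectral sets and tiles coincide in \(\F_5^3\) and \(\F_7^3\). It uses a determinant and a count of points on planes modulo \(p\).
\end{abstract}

\section{Introduction}

Fix a prime \(p\) and write \(\omega=e^{2\pi i/p}\). All sets below are nonempty.

\begin{definition}
Two sets \(E,A\subset\F_p^d\) form a \emph{spectral pair} if the functions \(x\mapsto\omega^{x\cdot a}\), \(a\in A\), are an orthogonal basis of \(L^2(E)\). In that case \(E\) is \emph{spectral}, with \emph{spectrum} \(A\).
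\end{definition}

\begin{definition}
Two sets \(E,T\subset\F_p^d\) form a \emph{tiling pair} if each point of \(\F_p^d\) is uniquely a sum \(x+t\) with \(x\in E\) and \(t\in T\). In that case \(E\) is a \emph{tile}.
\end{definition}

Fuglede \cite{Fug} conjectured that the analogous two properties are equivalent in \(\R^d\). Tao \cite{Tao} refuted this for \(d\geq5\), starting from an example in \(\F_3^5\). For odd \(p\), the equivalence is true in \(\F_p^2\) \cite{IMP} and false in \(\F_p^4\) \cite{FS,Mat}. In \(\F_p^3\), Aten et al.\ \cite{Aten} showed that tiles are spectral and settled \(p=2,3\), and Birklbauer \cite{Bir} settled \(p=5\) by computer. The following result is due to Fallon, Mayeli and Villano \cite{FMV}.

\begin{theorem}\label{main}
For \(p=5\) and \(p=7\), a subset of \(\F_p^3\) is spectral if and only if it is a tile.
\end{theorem}

The task is to exclude spectral sets of size \(mp\) with \(2\leq m\leq p-1\). The proof in \cite{FMV} does so with a Plancherel computation, the theorems of Cauchy--Davenport and Vosper, and a case analysis of planar configurations, which is longest for size \(21\). Malikiosis \cite{Mal} later excluded all sizes strictly between \(p^2-p\sqrt p+\sqrt p\) and \(p^2\). This covers \(20\), \(35\) and \(42\), but we know of no other proof of the whole theorem.

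Our proof needs none of those tools. The sizes \(15\), \(21\) and \(35\) fail because the required Hadamard matrices do not exist, by the determinant argument of de Launey \cite{dL} (see also \cite{Win}). For even \(m\) we view the numbers of points on a family of parallel planes as a polynomial modulo \(p\). Kiss and Somlai \cite{KS}, building on R\'edei's method, bounded the degree of such polynomials in two dimensions; see \cite{ASW} for multisets. The new step is that, for a spectral set in three dimensions, these planar bounds combine into one bound for \emph{all} families of parallel planes. This rules out the sizes \(10\) and \(28\), and reduces size \(14\) to a count of pairs.

Section \ref{prelim} sets up notation and reproves the standard reduction. Section \ref{aux} contains the counting lemmas and the determinant argument. Section \ref{moments} proves the degree bound and the case \(p=5\), and Section \ref{seven} treats \(p=7\). We make no claim about the conjecture for \(p\geq11\), where the planar estimates used here are too weak.

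\section{Preliminaries and Notation}\label{prelim}

From now on \(p\) is odd and we work in \(\F_p^3\). Lines and planes are affine. A \emph{direction} is a one-dimensional subspace, and a set \emph{determines} a direction if that direction contains the difference of two distinct points of the set. For a set \(S\) and a vector \(\xi\neq0\), put
\[
S_\xi(t):=\left|\{x\in S : x\cdot\xi=t\}\right| \quad (t\in\F_p),
\qquad
\hat S(\xi):=\sum_{x\in S}\omega^{x\cdot\xi}=\sum_{t\in\F_p}S_\xi(t)\,\omega^t .
\]
The minimal polynomial of \(\omega\) is \(1+X+\dots+X^{p-1}\), so \(\hat S(\xi)=0\) exactly when \(S_\xi\) is constant. This condition depends only on the direction of \(\xi\). By Fourier inversion, it holds for all \(\xi\neq0\) only if \(S=\F_p^3\).

The pair \((E,A)\) is spectral exactly when the matrix \(H=(\omega^{x\cdot a})_{x\in E,\,a\in A}\) is square and \(H^*H=|E|I\). Equivalently, \(|E|=|A|\) and
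\begin{equation}\label{equi}
E_\xi \text{ is constant whenever \(A\) determines the direction of } \xi .
\end{equation}
Since then also \(HH^*=|E|I\), the pair \((A,E)\) is spectral too.

Call a spectral pair \((E,A)\) \emph{exceptional} if \(|E|=|A|=mp\) with \(2\leq m\leq p-1\). Everything we prove about exceptional pairs also holds with \(E\) and \(A\) exchanged. The next reduction comes from \cite{IMP,Aten}; the proof is essentially that of \cite[Section 2]{Mal}.

\begin{theorem}\label{reduction}
Every tile in \(\F_p^3\) is spectral. Every spectral set in \(\F_p^3\) is a tile or belongs to an exceptional pair.
\end{theorem}

\begin{proof}
Points and the whole space have both properties, so assume \(1<|E|<p^3\).

Let \((E,T)\) be a tiling pair. Then \(|E||T|=p^3\) and \(\hat E(\xi)\hat T(\xi)=0\) for \(\xi\neq0\). If \(|E|=p\), choose \(\xi\neq0\) with \(\hat T(\xi)\neq0\); the span of \(\xi\) is a spectrum of \(E\). If \(|E|=p^2\), choose distinct \(t,t'\in T\). For nonzero \(\xi\perp t-t'\), the function \(T_\xi\) has sum \(p\) and a value at least \(2\), so \(\hat T(\xi)\neq0\). Thus \((t-t')^\perp\) is a spectrum of \(E\).

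Let \((E,A)\) be a spectral pair. Some \(E_\xi\) is constant, so \(|E|=mp\), and if \(m=1\) then \((E,\xi^\perp)\) is a tiling pair. As \(A\neq\F_p^3\), some direction \(d\) is not determined by \(E\). Hence \(m\leq p\), and if \(m=p\) then \((E,d)\) is a tiling pair.
\end{proof}

\section{Auxiliary Lemmas in \(\F_p^3\)}\label{aux}

The \(p+1\) planes through a line \(\ell\) cover each point outside \(\ell\) once. Therefore every set \(S\) satisfies
\begin{equation}\label{pencil}
\sum_{P\supset\ell}|S\cap P|=|S|+p\,|S\cap\ell| .
\end{equation}
Parts (a)--(c) of the first lemma were also used in \cite{FMV}. Part (d) is what will let us pass from two dimensions to three.

\begin{lemma}\label{count}
Let \((E,A)\) be an exceptional pair of size \(mp\).
\begin{enumerate}
\item[(a)] Every two-dimensional subspace contains some \(\xi\neq0\) with \(E_\xi\) nonconstant.
\item[(b)] Every plane contains at most \(p\) points of \(E\).
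\item[(c)] Let \(\ell\) be a line with direction \(d\), and let \(A\) determine \(k\) directions of \(d^\perp\). Then \(k\geq1\), and at least \(k\) planes through \(\ell\) contain exactly \(m\) points of \(E\).
\item[(d)] If \(\ell\) is a line with \(|E\cap\ell|\geq2\), then at least two planes through \(\ell\) contain \(m+2\) or more points of \(E\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the subspace gives \(p^2>|E|\) pairwise orthogonal characters on \(E\).

(b) By pigeonholing, \(p+1\) points of a plane determine all its directions. By \eqref{equi}, this would contradict (a) for the pair \((A,E)\).

(c) Since \(|A|>p\), two points of \(A\) lie in one translate of \(d^\perp\), so \(k\geq1\). For each of the \(k\) directions, apply \eqref{equi} to the plane through \(\ell\) orthogonal to it.

(d) Otherwise (b), (c) and \eqref{pencil} give
\[
mp+2p\leq m+p+(p-1)(m+1)=mp+2p-1 . \qedhere
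\]
\end{proof}

\begin{corollary}\label{top}
No exceptional pair has size \(p(p-1)\).
\end{corollary}

\begin{proof}
Parts (b) and (d) give \(m+2\leq p\).
\end{proof}

This already settles \(p=3\). The next lemma is a special case of the obstruction in \cite{dL,Win}.

\begin{lemma}\label{det}
No spectral set has size \(15\) in \(\F_5^3\), or size \(21\) or \(35\) in \(\F_7^3\).
\end{lemma}

\begin{proof}
In each case the size is \(n=mp\), where \(m\) is an odd prime and a primitive root modulo \(p\). So \(1+X+\dots+X^{p-1}\) is irreducible modulo \(m\), and \(m\) is a prime element of \(\Z[\omega]\). For a spectral pair of size \(n\), the number \(\Delta=\det H\in\Z[\omega]\) satisfies \(\Delta\overline\Delta=n^n\). The same power of \(m\) divides \(\Delta\) and \(\overline\Delta\), so the exponent of \(m\) in \(n^n\) is even. But that exponent is \(n\), which is odd.
\end{proof}

We need only two facts about configurations in a plane.

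\begin{lemma}\label{planar}
\begin{enumerate}
\item[(a)] Four coplanar points, not all collinear, determine at least four directions.
\item[(b)] If \(s\geq3\) is odd, then \(s\) coplanar points, no three collinear, determine at least \(s\) directions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If three points are collinear, take their line and the lines joining them to the fourth point. Otherwise translate the points to \(0,u,v,w\). If only three directions occur, then \(w-u\parallel v\), \(w-v\parallel u\) and \(u-v\parallel w\). This gives \(w=u+v\parallel u-v\), which is impossible for odd \(p\).

(b) Each direction accounts for at most \((s-1)/2\) of the \(s(s-1)/2\) pairs.
\end{proof}

\section{A Moment Calculation and the case \(p=5\)}\label{moments}

Throughout this section \((E,A)\) is an exceptional pair of size \(mp\). Modulo \(p\), the function \(E_\xi\) is given by a unique polynomial of degree less than \(p\). We write \(\deg E_\xi\) for its degree, with all constants having degree \(0\). Call a two-dimensional subspace \emph{\(r\)-rich} if \(A\) determines at least \(r\) of its directions. Part (a) below is the degree bound of \cite[Section 3]{KS}, adapted to our setting.

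\begin{lemma}\label{degree}
Let \(2\leq r\leq p-1\).
\begin{enumerate}
\item[(a)] If \(V\) is \(r\)-rich, then \(\deg E_\xi\leq p-1-r\) for all nonzero \(\xi\in V\).
\item[(b)] If every direction determined by \(A\) lies in two distinct \(r\)-rich subspaces, then \(\deg E_\xi\leq p-1-r\) for all nonzero \(\xi\in\F_p^3\).
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the moments \(g_k(\xi):=\sum_{x\in E}(x\cdot\xi)^k\), which are forms of degree \(k\) over \(\F_p\). Since \(p\) divides \(|E|\) and \(\binom{p-1}{k}\equiv(-1)^k\), we have
\[
E_\xi(t)\equiv\sum_{x\in E}\left(1-(t-x\cdot\xi)^{p-1}\right)\equiv-\sum_{k=1}^{p-1}g_k(\xi)\,t^{p-1-k}\pmod p .
\]
So it is enough to show that \(g_k(\xi)=0\) for \(1\leq k<r\). Fix such a \(k\). By \eqref{equi}, on each direction determined by \(A\) we have \(g_k=m\sum_{t\in\F_p}t^k=0\). If \(V\) is \(r\)-rich, the restriction of \(g_k\) to \(V\) is thus a binary form of degree \(k\) vanishing on more than \(k\) directions. It is the zero polynomial, which proves (a).

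It follows that the linear form defining any \(r\)-rich subspace divides \(g_k\). In (b), take one \(r\)-rich subspace \(V\), and \(r\) of its directions that are determined by \(A\). Each lies in an \(r\)-rich subspace other than \(V\). These \(r\) subspaces are distinct, because any two of the directions span \(V\). So \(g_k\) has more than \(k\) nonproportional linear factors, and \(g_k=0\).
\end{proof}

On the other hand, the degrees cannot all be zero.

\begin{lemma}\label{constant}
\begin{enumerate}
\item[(a)] If \(\deg E_\xi=0\), then either \(E_\xi\) is identically \(m\), or all its values lie in \(\{0,p\}\).
\item[(b)] There is some \(\xi\neq0\) with \(\deg E_\xi>0\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The values are congruent modulo \(p\), have sum \(mp\), and lie between \(0\) and \(p\) by Lemma \ref{count}(b).

(b) Suppose not, and let \(\ell\) be a line through two points of \(E\). By (a), each plane through \(\ell\) contains \(m\) or \(p\) points of \(E\). Say \(z\) of them contain \(m\) points. Lemma \ref{count}(c),(d) gives \(1\leq z\leq p-1\), whereas \eqref{pencil} gives \(zm\equiv0\pmod p\).
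\end{proof}

\begin{corollary}\label{two}
If \(m=2\) and \(p\geq5\), then neither \(E\) nor \(A\) has three collinear points, and \(\deg E_\xi\leq p-5\) for all \(\xi\neq0\).
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{count}(c). By Lemma \ref{count}(d), each line through two points of \(A\) lies in two planes containing at least four points of \(A\). By Lemma \ref{planar}(a), their translates through the origin are \(4\)-rich. Apply Lemma \ref{degree}(b) with \(r=4\).
\end{proof}

\begin{corollary}\label{five}
The Fuglede Conjecture holds in \(\F_5^3\).
\end{corollary}

\begin{proof}
Corollary \ref{two} and Lemma \ref{constant}(b) exclude \(m=2\). Lemma \ref{det} excludes \(m=3\), and Corollary \ref{top} excludes \(m=4\). Theorem \ref{reduction} now applies.
\end{proof}

\section{The case \(p=7\)}\label{seven}

By Lemma \ref{det} and Corollary \ref{top}, only the sizes \(28\) and \(14\) remain.

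\begin{corollary}\label{c28}
No spectral pair in \(\F_7^3\) has size \(28\).
\end{corollary}

\begin{proof}
Let \((E,A)\) be such a pair. Suppose that \(k\) planes through a line \(\ell\) contain exactly four points of \(A\). By \eqref{pencil} and Lemma \ref{count}(b),
\begin{equation}\label{line28}
28+7|A\cap\ell|\leq4k+7(8-k).
\end{equation}
Since \(k\geq1\), no four points of \(A\) are collinear, and the same holds for \(E\). Every two-dimensional subspace has a translate containing at least four points of \(E\), so \(E\) determines at least four of its directions by Lemma \ref{planar}(a). Now Lemma \ref{count}(c) gives \(k\geq4\) for every line, and \eqref{line28} shows that no three points of \(A\) are collinear.

Let \(\ell\) pass through two points of \(A\). By \eqref{pencil}, the numbers of points of \(A\) on the eight planes through \(\ell\) add up to \(42\). Four of them equal \(4\), so the other four add up to \(26\), and at least two of these equal \(7\). By Lemma \ref{planar}(b), the direction of \(\ell\) lies in two \(7\)-rich subspaces. Lemma \ref{degree}(b) with \(r=6\) then contradicts Lemma \ref{constant}(b).
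\end{proof}

\subsection{Sets of size 14}

Call a set of size \(14\) \emph{split} if it consists of seven points in each of two parallel planes, its \emph{layers}.

\begin{lemma}\label{split}
Let \((E,A)\) be a spectral pair of size \(14\) in \(\F_7^3\). If \(A\) has five coplanar points, then \(E\) is split.
\end{lemma}

\begin{proof}
By Corollary \ref{two} and Lemma \ref{planar}(b), there is a \(5\)-rich subspace \(V\). By Lemma \ref{count}(a), some nonzero \(\xi\in V\) has \(E_\xi\) nonconstant, and \(\deg E_\xi\leq1\) by Lemma \ref{degree}(a). If the degree were \(1\), then \(E_\xi\) would take every residue, so that \(|E|\geq0+1+\dots+6>14\). Hence the degree is \(0\), and \(E\) is split by Lemma \ref{constant}(a).
\end{proof}

\begin{corollary}\label{c14}
No spectral pair in \(\F_7^3\) has size \(14\).
\end{corollary}

\begin{proof}
Let \((E,A)\) be such a pair, and let \(\delta\) be the number of directions determined by \(A\). Neither set has three collinear points, so joining one point of \(A\) to the others shows that \(\delta\geq13\).

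Choose a nonzero \(\xi\) in each of the \(57\) directions, and let
\[
N(\xi):=\sum_{t\in\F_7}\binom{E_\xi(t)}{2}
\]
be the number of pairs in \(E\) whose difference is orthogonal to \(\xi\). Each pair is counted for eight directions, so
\begin{equation}\label{total}
\sum_\xi N(\xi)=8\binom{14}{2}=728 .
\end{equation}
By Corollary \ref{two}, \(\binom{E_\xi(t)}{2}\) is a polynomial in \(t\) of degree at most \(4\) modulo \(7\). Its sum over \(\F_7\) vanishes, so \(7\) divides \(N(\xi)\). If all values of \(E_\xi\) are at most \(4\), then \(N(\xi)\leq\frac32\sum_tE_\xi(t)=21\). Equality would require every value to be \(0\) or \(4\), and \(4\nmid14\). Thus
\[
N(\xi)\leq14\quad\text{whenever}\quad\max_tE_\xi(t)\leq4 .
\]
Moreover, \(N(\xi)=7\) on the \(\delta\) directions determined by \(A\).

If \(E\) had no five coplanar points, \eqref{total} would give \(728\leq14\cdot57-7\delta\), that is, \(\delta\leq10\). So \(E\) has five coplanar points, and by symmetry so does \(A\). By Lemma \ref{split}, both sets are split. A plane not parallel to the layers of \(E\) meets each layer in a line, so it contains at most four points of \(E\). Hence \(N(\xi)\leq14\) for all directions but one, where \(N(\xi)=42\). Now \eqref{total} gives \(728\leq14\cdot57+28-7\delta\), that is, \(\delta\leq14\).

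We finish with a translation argument, as in \cite{FMV}. Let \(A_0\) and \(A_1\) be the parts of \(A\) in its two layers. By Lemma \ref{planar}(b), \(A_0\) determines at least seven directions, all parallel to the layers. The difference set \(A_1-A_0\) lies in a plane that is parallel to the layers and misses the origin, so its elements span distinct further directions. Since \(\delta\leq14\), it has at most seven elements. Therefore \(A_1-a=A_1-a'\) for distinct \(a,a'\in A_0\). So \(A_1\) is invariant under a nonzero translation and contains a line, which is a contradiction.
\end{proof}

Thus \(\F_7^3\) has no exceptional pair. Together with Theorem \ref{reduction} and Corollary \ref{five}, this proves Theorem \ref{main}.

\end{document}
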